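\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\fm{\mathfrak{m}}
\def\wt{\widetilde}
\def\coker{\mathrm{coker}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remarks}

\begin{document}
\title{Gaussian maps and double points of curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the normalization of an integral curve on a K3 surface, and let $T$ be the conductor divisor, of degree $2\delta$. We show that the Gaussian map $\Phi_{\omega_C(-T)}$ is never surjective, unless its target is zero. Nothing is assumed about the surface, the class, the genus or the singularities. This extends theorems of Kemeny and of Fontanari and Sernesi. If $C$ has genus at least two, then $\Phi_{\omega_C(-D)}$ is already non-surjective for some effective $D$ of degree at most $\delta$, and this bound is sharp. On K3 surfaces of Picard number one, whose genus exceeds a linear function of $\delta+\deg D$, we compute the corank of $\Phi_{\omega_C(-D)}$ exactly.
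\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an invertible sheaf on a nonsingular projective curve $C$ of genus $h$. The Wronskian $W(a,b)=a\,db-b\,da$ of two sections defines the \emph{Gaussian map}
$$
\Phi_A:\bigwedge^2H^0(C,A)\longrightarrow H^0(C,\omega_CA^2).
$$
Wahl \cite{Wa} proved that the \emph{Wahl map} $\Phi_{\omega_C}$ is non-surjective when $C$ is a hyperplane section of a K3 surface. A second proof is due to Beauville and M\'erindol \cite{BM}.

We are concerned with curves that have a singular model on such a surface. By a \emph{K3 model} of $C$ we mean a morphism $f:C\to S$ to a projective K3 surface which is birational onto its image $\Gamma$. We put $\delta=p_a(\Gamma)-h$ and denote by $T$ the conductor divisor, so that $f^*\omega_\Gamma=\omega_C(T)$. Flamini, Knutsen, Pacienza and Sernesi asked for an obstruction of Wahl type to the existence of a nodal K3 model (\cite{FKPS}, Question 5.5). The Wahl map itself does not give one: by Sernesi \cite{Se} it is surjective for $1$-nodal curves in the primitive class of a general K3 surface of genus $41$, $43$ or $\ge 45$. For the pair $(C,T)$ the following results are known. As usual, a polarization $L$ has genus $g$ if $L^2=2g-2$.

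\begin{thm}[Kemeny \cite{Ke}, Theorem 1.7]\label{kemeny}
Assume $g-\delta\ge 13$ if $m=1$, and $g\ge 8$ if $m>1$. Assume also $5\delta\le m^2(g-1)-1$. The space of $\delta$-nodal curves in $|mL|$ on primitively polarized K3 surfaces $(S,L)$ of genus $g$ has an irreducible component whose general member has non-surjective $\Phi_{\omega_C(-T)}$.
\end{thm}

\begin{thm}[Fontanari--Sernesi \cite{FS}]\label{fs}
If $\Pic(S)=\mathbb Z[L]$, where $L$ has genus $g\ge 9$, and if $\Gamma\in|L|$ has $\delta=1$, then $\Phi_{\omega_C(-T)}$ is non-surjective.
\end{thm}

Halic \cite{Ha} has a related result for a restriction of the Wahl map defined by vanishing conditions at the pairs of points over the nodes, under a bound on their number.

We remove all the hypotheses of Theorems \ref{kemeny} and \ref{fs}, and we replace $T$ by smaller divisors. These are of two kinds.

First, let $\wt S\to S$ be the shortest sequence of blow-ups which makes the strict transform of $\Gamma$ nonsingular. Let $E_i$ be the total transforms of the exceptional curves and $m_i\ge2$ the corresponding multiplicities. Then
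$$
R:=K_{\wt S/S}|_C=\sum E_i|_C\ \le\ \sum(m_i-1)E_i|_C=T .
$$

Second, let $Z\subset C^{(2)}$ be the \emph{double point scheme}, which parametrizes the divisors of degree two contracted by $f$. Let $u,v$ be local coordinates on $S$ and $t,s$ local parameters at $P,Q$. If $P\ne Q$ and $f(P)=f(Q)$, the equations of $Z$ at $P+Q$ are $u(s)-u(t)$ and $v(s)-v(t)$. At $2P$ one divides these by $s-t$. By the double point formula (\cite{Fu}, Theorem 9.3), $Z$ has length $\delta$. We say that an effective divisor $D=\sum d_PP$ \emph{covers} $Z$ if $Z$ is a subscheme of the divisor $\sum d_P(P+C)$ of $C^{(2)}$.

List the points of $Z$, with multiplicities, as $P_1+Q_1,\dots,P_\delta+Q_\delta$, each pair being ordered arbitrarily. We call $P_1+\dots+P_\delta$ a \emph{half-conductor}. It covers $Z$, because $\fm^\ell=0$ in a local ring of length $\ell$. When $\Gamma$ has only nodes and ordinary cusps, a half-conductor consists of one point over each singular point, and $D$ covers $Z$ exactly when it contains a half-conductor.

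Here is the main result.

\begin{thm}\label{main}
Let $f:C\to S$ be any K3 model, and let $D$ be an effective divisor on $C$ with $H^0(C,\omega_C^3(-2D))\ne0$. Then $\Phi_{\omega_C(-D)}$ is non-surjective in each of the following cases:
\begin{itemize}
\item[(i)] $D\ge R$, for instance $D=T$;
\item[(ii)] $D$ contains a half-conductor and $h^0(C,\cO_C(D))=1$.
\end{itemize}
\end{thm}

Thus Theorem \ref{fs} holds on every K3 surface and for every $g\ge3$; for $g=2$ the target is zero. By (ii) it even holds with $T=P+Q$ replaced by the single point $P$. In large genus we can say precisely which divisors give an obstruction.

\begin{thm}\label{corank}
Let $f:C\to S$ be a K3 model, with arbitrary singularities and in any class, and let $D$ be an effective divisor on $C$. Assume that $\Pic(S)=\mathbb Z[L]$, where $L$ is ample of genus
$$
g\ge\max\{147,\ 17(\delta+\deg D)\}.
$$
Then $\Phi_{\omega_C(-D)}$ has corank one if $D$ covers $Z$, and is surjective otherwise.
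\end{thm}

For $D=0$ and general surfaces, the cases $\delta=0$ and $\delta=1$ in the primitive class are due to \cite{CLM} and \cite{Se}, with better bounds on $g$.

Together, the two theorems answer the question of \cite{FKPS} for the unmarked curve $C$. Let $w(C)$ be the least degree of an effective divisor $D$ such that $\Phi_{\omega_C(-D)}$ is non-surjective. Wahl's theorem is the case $\delta=0$ of the first assertion below.

\begin{cor}\label{unmarked}
\begin{itemize}
\item[(i)] Every K3 model of a curve $C$ of genus $h\ge2$ satisfies $\delta\ge w(C)$.
\item[(ii)] Equality holds if $\Gamma$ is nodal and $\Pic(S)=\mathbb Z[L]$, where $L$ has genus $g\ge\max\{147,34\delta-17\}$.
\item[(iii)] A general curve of genus $h\ge\max\{146,33k+16\}$ has $w(C)>k$.
\end{itemize}
\end{cor}

The proofs run as follows. As in \cite{BM}, surjectivity of a Gaussian map forces sections to lift in a conormal sequence. In case (i) of Theorem \ref{main} we contradict this by letting $C$ acquire a node at a general point of the blown-up surface. The argument needs no very ampleness and works on all regular surfaces (\S\ref{S:regular}). In \S\ref{S:local} we show that $D$ covers $Z$ exactly when the Wronskians of local sections of $\omega_C(-D)$ generate a torsion free sheaf on $\Gamma$. For such a $D$, and unramified $f$, surjectivity gives a nonzero map $\omega_C(-2D)\to f^*T_S$. In case (ii) this is excluded, after deforming $f$, by a Grauert--M\"ulich argument (\S\ref{S:tangent}). The vanishing theorems needed for Theorem \ref{corank} are in \S\ref{S:vanishing}, and the proofs are completed in \S\ref{S:proofs}.

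All varieties are defined over $\bC$.

\section{Special normal bundles on regular surfaces}\label{S:regular}

\begin{thm}\label{regular}
Let $X$ be a nonsingular projective surface with $H^1(X,\cO_X)=0$. Let $C\subset X$ be a nonsingular irreducible curve whose normal bundle $N$ satisfies $H^1(C,N)\ne0$. If $H^0(C,\omega_CN^2)\neq0$, then $\Phi_N$ is non-surjective.
\end{thm}

\begin{proof}
Suppose that $\Phi_N$ is surjective. Put $H=\cO_X(C)$, and write $C_s$ for the divisor of a nonzero $s\in H^0(H)$.

\medskip
\emph{Step 1: the map defined by $H$.}
Since $\Phi_N\ne0$ we have $h^0(N)\ge2$. As $N$ is special, $C$ has genus $h\ge2$ and $H^2=\deg N\ge2$. Hence $\omega_CN^2$ is very ample. At each point of $C$ some Wronskian is nonzero, so $|N|$ has no base points and defines an unramified map. Wronskians do not separate two points with the same image and the same embedded tangent line. So this map is birational onto its image.

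The restriction $H^0(H)\to H^0(N)$ is onto. Therefore $|H|$ defines a morphism $\varphi:X\to\bP^r$, which is unramified at the points of $C$. Its image $\bar X$ is a surface of degree at least $\deg\varphi(C)=H^2$, so $\varphi$ is birational onto $\bar X$. The image $\Sigma$ of the ramification locus misses a hyperplane, hence is finite. Put $X^0=X\setminus\varphi^{-1}(\Sigma)$.

\medskip
\emph{Step 2: nodal members of $|H|$.}
The surface $\bar X$ is not covered by lines. Otherwise it would be birational to $C_s\times\bP^1$ for general $s$, and $X$ would have irregularity $h$. By biduality, the dual variety $\bar X^\vee$ is then a hypersurface, not a hyperplane, and the conormal variety maps birationally onto it. The irreducible variety
$$
Y=\{(x,[s])\ :\ x\in X^0,\ C_s\text{ is singular at }x\}
$$
is birational to the conormal variety. Its fibre over $[s]$ is the singular scheme of $C_s\cap X^0$. A general tangent hyperplane misses $\Sigma$. So for general $(x,[s])\in Y$ the connected curve $C_s$ lies in $X^0$, has a node at $x$, and is nonsingular elsewhere.

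\medskip
\emph{Step 3: for general $(x,[s])\in Y$, every section of $\omega_X|_{C_s}$ vanishes at $x$.}
For any $s\ne0$, exterior product with $ds\in H^0(\Omega_X\otimes H|_{C_s})$ gives a map
$$
\beta_s:H^0(\Omega_X\otimes H^{-1}|_{C_s})\longrightarrow H^0(\omega_X|_{C_s}).
$$
Put $N_s=H|_{C_s}$. Since $h^0(N_s)=r$, the number $k=h^1(N_s)=h^0(\omega_X|_{C_s})$ does not depend on $s$. For nonsingular $C_s$ the source and target of $\Phi_{N_s}$ have constant dimension, so $\Phi_{N_s}$ is surjective for general $s$. Consider, for such $s$, the Serre dual sequences
\begin{gather*}
0\to N_s\to\Omega_X\otimes N_s^2\to\omega_{C_s}N_s^2\to0,\\
0\to N_s^{-2}\to\Omega_X\otimes N_s^{-1}\to\omega_X|_{C_s}\to0 .
\end{gather*}
Sections of $N_s$ extend to $X$, so their Wronskians lift to $\Omega_X\otimes N_s^2$. Hence the coboundary of the first sequence is zero. So is its transpose, the coboundary of the second, and $\beta_s$ is onto. By semicontinuity, the source of $\beta_s$ has dimension at least $k$ for every $s$.

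Now let $C_s$ be nodal as in Step 2. Let $\nu$ be its normalization map and $P,Q$ the points over $x$. The section $\nu^*ds$ of $\nu^*(\Omega_X\otimes H)$ has zero divisor $P+Q$. So $\ker\beta_s$ injects into the space of sections of $\nu^*H^{-2}(P+Q)$. If $C_s$ is irreducible, this sheaf has degree $2-2H^2<0$. Otherwise $C_s$ has two components, neither contracted by $\varphi$, and the degree on each is at most $-1$. Thus $\beta_s$ is injective, hence bijective. Since $ds$ vanishes at $x$, the claim follows.

\medskip
\emph{Step 4: conclusion.}
The point $x$ is general in $X^0$, so Step 3 gives
\begin{equation}\label{E:noforms}
H^0(X^0,\omega_X)=0 .
\end{equation}
This is already a contradiction if $p_g(X)>0$, which is the only case used later.

Suppose $p_g(X)=0$. Then $H^1(N)\ne0$ implies $H^1(\omega_X\otimes H^{-1})=H^1(H)^\vee\ne0$. Let $M_H$ be the kernel of $H^0(H)\otimes\cO_X\to H$. Since $H^1(\omega_X)=0$, the sequence
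$$
0\to\omega_X\otimes H^{-1}\to H^0(H)^\vee\otimes\omega_X\to M_H^\vee\otimes\omega_X\to0
$$
yields a nonzero homomorphism $\alpha:M_H\to\omega_X$. Each $s$ defines a section of $M_H|_{C_s}$, hence a section $\alpha(s)$ of $\omega_X|_{C_s}$. By Step 3, $\alpha(s)$ vanishes at $x$ for general, and so for all, $(x,[s])\in Y$. This means that over $X^0$ the map $\alpha$ factors through the surjection $M_H\to\Omega_X\otimes H$. It therefore gives a nonzero section $\eta$ over $X^0$ of
$$
T_X\otimes\omega_X\otimes H^{-1}=\Omega_X\otimes H^{-1}.
$$
By \eqref{E:noforms} all the $1$-forms $s\eta$, for $s\in H^0(H)$, are closed. Hence $d(s'/s)\wedge\eta=0$ for all $s,s'$. The forms $d(s'/s)$ span $\Omega_X$ generically, so $\eta=0$, a contradiction.
\end{proof}

Neither hypothesis on $H^1$ can be dropped. A line in $\bP^2$ has surjective $\Phi_N$. Any curve with surjective Wahl map is a section, with normal bundle $\omega_C$, of a ruled surface.

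\section{Wronskians on a singular curve}\label{S:local}

Fix a K3 model $f:C\to S$ and an effective divisor $D$, and put $A=\omega_C(-D)$. We have $f_*A\subset f_*\omega_C\subset\omega_\Gamma=\cO_\Gamma(\Gamma)$. Let
$$
\cG_D\subset\Omega_\Gamma\otimes\omega_\Gamma^2
$$
be the subsheaf generated by the Wronskians of local sections of $f_*A$. The natural map $\cG_D\to f_*(\omega_CA^2)$ is surjective, because $W(a,ab)=a^2db$ on $C$. Its kernel is the torsion of $\cG_D$.

At a node $uv=0$, for example, $W(u,v)$ is a nonzero torsion form, while $W(u,v^2)=0$. A computation of this kind appears in \cite{Ha}, Lemma 2.3. The general statement is the following.

\begin{prop}\label{torsion}
The sheaf $\cG_D$ is torsion free if and only if $D$ covers $Z$.
\end{prop}

\begin{proof}
We work in the completed local ring $\cO=\bC[[u,v]]/(F)$ at a point $x\in\Gamma$. Let $\wt\cO=\prod\bC[[t_i]]$ be its normalization, put $t=(t_i)$, and denote $d/dt$ by a dot. The generator $du/F_v=-dv/F_u$ of $\omega_\Gamma$ equals $dt/c$, where $c\wt\cO\subset\cO$ is the conductor ideal. Thus
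$$
F_v=c\dot u,\qquad F_u=-c\dot v .
$$
If $e\in\wt\cO$ is an equation of $D$, then $f_*A$ is identified with the ideal $ce\wt\cO$.

Let $\cS\subset\wt\cO\widehat\otimes\wt\cO$ be the ring of symmetric tensors. It is the product of the completed local rings of $C^{(2)}$ at the points $P+Q$ with $f(P)=f(Q)=x$. Let $\tau$ be an antisymmetric equation of the diagonal $\Delta$, equal to $1\otimes t-t\otimes1$ on the diagonal factors and to $\pm1$ on the others. The antisymmetric tensors form the module $\tau\cS$. Its submodule $\tau I_Z$ is generated by $1\otimes u-u\otimes1$ and $1\otimes v-v\otimes1$. We write $a\wedge b=a\otimes b-b\otimes a$.

Define a continuous $\bC$-linear map to the completed module of differentials,
$$
\lambda:\wt\cO\widehat\otimes\wt\cO\longrightarrow\Omega_\cO,\qquad \lambda(a\otimes b)=ca\,d(cb).
$$
The Leibniz rule gives
\begin{equation}\label{E:leibniz}
\lambda\bigl((1\otimes z-z\otimes1)\phi\bigr)=c^2\,\phi|_\Delta\,dz\qquad(z\in\cO).
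\end{equation}
The completed stalk of $\cG_D$ is $\lambda(\tau(e\otimes e)\cS)$. For $\phi\in\cS$, the image of $\lambda(\tau\phi)$ in $\Omega_{\wt\cO}$ is $c^2\phi|_\Delta\,dt$, which is zero exactly when $\phi\in\tau^2\cS$. So the torsion of $\cG_D$ at $x$ is
$$
\lambda\bigl(\tau^3(e\otimes e)\cS\bigr).
$$
By \eqref{E:leibniz} we have $\lambda(\tau^3I_Z)=0$. If $D$ covers $Z$, then $e\otimes e\in I_Z$ and the torsion vanishes.

Conversely, suppose $e\otimes e\notin I_Z$. The local rings of $Z$ are complete intersections, so each of their nonzero ideals contains the Jacobian determinant of the two equations (local duality; \cite{GH}, Chapter 5). It is therefore enough to prove that $\lambda(\tau^3j)\neq0$, where $j\in\cS$ is this determinant at one point of $Z$, extended by zero to the other factors.

We will represent $\lambda(\tau^3j)$ in $\Omega_S|_\Gamma$ by $\rho\,dF$, with $\rho\in\wt\cO$. If its class in $\Omega_\cO$ were zero, then $\rho$ would lie in $\cO$, and the residues of $\rho\,dt/c$ would add up to zero. We check that they do not.

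\medskip
\emph{A point $P_1+P_2$ with $P_1\ne P_2$.} Write $F=F_1F_2G$, where $F_i$ defines the branch $B_i$ corresponding to $P_i$. Let $\dot u_i,\dot v_i$ be equal to $\dot u,\dot v$ on $B_i$ and to zero on the other branches. Up to sign, $\tau^3j=\dot u_1\wedge\dot v_2-\dot v_1\wedge\dot u_2$. In $\cO$ we have $c\dot u_1=F_{1,v}F_2G$ and $c\dot v_1=-F_{1,u}F_2G$, and similarly for $B_2$. Hence, up to the same sign,
$$
\lambda(\tau^3j)=G^2\theta\,(F_2\,dF_1-F_1\,dF_2),\qquad\theta=F_{1,u}F_{2,v}-F_{1,v}F_{2,u}.
$$
So $\rho$ equals $G\theta$ on $B_1$, equals $-G\theta$ on $B_2$, and is zero elsewhere. The form $\rho\,dt/c$ is $-dF_2/F_2$ on $B_1$ and $-dF_1/F_1$ on $B_2$. The sum of its residues is $-2(B_1\cdot B_2)\ne0$.

\medskip
\emph{A point $2P_1$.} Here the branch $B_1$ is singular. Write $F=F_1G$. On $B_1$ we have $c=Gc_1$, with $F_{1,v}=c_1\dot u$ and $F_{1,u}=-c_1\dot v$. The element $c_1$ generates the conductor of $B_1$, so it has positive order. We work on this branch, extending by zero to the others. Put
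$$
\tau U=1\otimes u-u\otimes1,\qquad \tau V=1\otimes v-v\otimes1,\qquad \sigma=\tfrac12(t\otimes1+1\otimes t).
$$
We take for $j$ the Jacobian of $(U,V)$ with respect to $(\sigma,\tau^2)$. The Jacobian of $(\tau U,\tau V)$ with respect to $(\sigma,\tau)$ is $\dot v\wedge\dot u$. Expanding it gives
$$
2\tau^3j=\dot v\wedge\dot u+\tau U\,V_\sigma-\tau V\,U_\sigma .
$$
Since $U_\sigma|_\Delta=\ddot u$ and $V_\sigma|_\Delta=\ddot v$, formula \eqref{E:leibniz} yields
$$
2\lambda(\tau^3j)=G^2(F_{1,v}\,dF_{1,u}-F_{1,u}\,dF_{1,v})-c^2(\ddot u\,dv-\ddot v\,du).
$$
By the symmetry of the Hessian of $F_1$, we have in $\Omega_S$ pulled back to the branch
\begin{align*}
F_{1,v}\,dF_{1,u}-F_{1,u}\,dF_{1,v}
&=c_1\Bigl(\frac{dF_{1,u}}{dt}\,du+\frac{dF_{1,v}}{dt}\,dv\Bigr)\\
&=\dot c_1\,dF_1+c_1^2(\ddot u\,dv-\ddot v\,du).
\end{align*}
So $2\rho=G\dot c_1$ on $B_1$, and $\rho=0$ elsewhere. The form $2\rho\,dt/c=dc_1/c_1$ has nonzero residue.
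\end{proof}

\begin{cor}\label{subsheaf}
Assume that $f$ is unramified, that $D$ covers $Z$ and that $\Phi_A$ is surjective. Then there is a nonzero homomorphism $\omega_C(-2D)\to f^*T_S$.
\end{cor}

\begin{proof}
Let $\cH\subset\Omega_S\otimes\omega_\Gamma^2$ be the preimage of $\cG_D$. The conormal sequence of $\Gamma$ gives
$$
0\to\omega_\Gamma\xrightarrow{\ dF\ }\cH\to\cG_D\to0 ,
$$
and $\cG_D=f_*(\omega_CA^2)$ by Proposition \ref{torsion}. Sections of $A$ extend to sections of $\cO_S(\Gamma)$, so their Wronskians lift to $\cH$. Hence the coboundary $H^0(\cG_D)\to H^1(\omega_\Gamma)$ is zero. Under Serre duality, $\Ext^1(\cG_D,\omega_\Gamma)=H^0(\cG_D)^\vee$, this coboundary is the class of the extension. So the sequence splits. A splitting induces a nonzero map
$$
\psi:\omega_CA^2\longrightarrow f^*\Omega_S\otimes\omega_C^2(2T),
$$
which is $\cO_C$-linear because it is so generically. As $\Omega_S\cong T_S$, it remains to show that $\psi$ vanishes along $2T$.

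Let $P\in C$ have multiplicity $k$ in $D$. Choose analytic coordinates with $F=vG$, where $v=0$ is the branch corresponding to $P$. Then $G$ restricts to an equation of $T$ at $P$. The section
$$
\gamma=W(Gu^k,Gu^{k+1})=G^2u^{2k}du
$$
of $\cH$ maps to a generator of $\omega_CA^2$ at $P$. The splitting sends its class to $\gamma+\rho\,dF$ for some $\rho\in\cO$. Since $v\gamma=0$, we get $v\rho=0$, so $\rho\in(G)$. On the branch $dF=G\,dv$. Hence $\gamma+\rho\,dF$ is divisible there by $G^2$.
\end{proof}

\section{The restricted tangent bundle}\label{S:tangent}

Let $f:C\to S$ be a K3 model with $h\ge2$. We recall some facts on equigeneric families, for which see \cite{DS}. Let $B$ be the normalization of an irreducible component, containing $\Gamma$, of the locus of integral curves of geometric genus $h$ in $|\Gamma|$. This locus has codimension at most $\delta$ by \cite{DH}, so $\dim B\ge h$. By Teissier's theorem on simultaneous normalization, there are a smooth projective family $\mathcal C\to B$ and a morphism $q:\mathcal C\to S$ whose restrictions $f_b:C_b\to S$ are the normalizations of these curves.

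By a lemma of Arbarello and Cornalba \cite{AC}, for general $b$ the tangent space $T_bB$ injects into the space of sections of the normal sheaf of $f_b$ modulo torsion. This sheaf is $\omega_{C_b}$ twisted by minus the ramification divisor of $f_b$. It follows that, for general $b$, the map $f_b$ is unramified and $T_bB=H^0(\omega_{C_b})$.

The next proof uses the Grauert--M\"ulich method, which Dutta and Huybrechts \cite{DuH} applied to nonsingular curves on K3 surfaces.

\begin{prop}\label{GM}
For general $b\in B$, the bundle $f_b^*T_S$ has no invertible subsheaf of degree $\ge2$.
\end{prop}

\begin{proof}
The existence of such a subsheaf is a closed condition, so suppose that it holds for all $b$. After shrinking $B$, we may assume that $B$ is nonsingular, that the two properties above hold for all $b$, and that the maximal destabilizing subbundles $M_b\subset f_b^*T_S$ form a line subbundle of $q^*T_S$. This subbundle defines a lift $\wt q:\mathcal C\to\bP$ of $q$, where $\bP\to S$ is the bundle of tangent lines.

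Since $\omega_{C_b}$ is globally generated, $q$ is smooth, and
$$
T_{\mathcal C/S}|_{C_b}=\ker\bigl[H^0(\omega_{C_b})\otimes\cO_{C_b}\to\omega_{C_b}\bigr].
$$
This bundle is semistable of slope $-2$ by \cite{PR}. The differential of $\wt q$ maps it to $\wt q^*T_{\bP/S}|_{C_b}=M_b^{-2}$, which has degree $\le-4$. That map is therefore zero, and the closure of $\wt q(\mathcal C)$ is a surface.

Let $Y'$ be the normalization of this surface, so that $q$ factors as $\mathcal C\to Y'\to S$. Through each point of $\mathcal C$ there is a local analytic section of $q$, and it gives a local section of $Y'\to S$. As $Y'$ is normal, $Y'\to S$ is \'etale along the image of $\mathcal C$. Let $Y\to Y'$ be a resolution which is an isomorphism over the nonsingular locus. On the \'etale locus the tautological line bundle is a subbundle of $T_Y$. Extend it to a saturated subsheaf $\cF\subset T_Y$.

The images of the curves $C_b$ sweep out a dense subset of $Y$, so their class is nef, and $\cF$ has degree $\deg M_b>0$ on them. Hence $\cF$ has positive degree with respect to some ample class. By Miyaoka's generic semipositivity theorem \cite{Mi}, a surface whose tangent sheaf has such a subsheaf is uniruled. This is impossible, since $Y$ dominates $S$.
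\end{proof}

\section{Vanishing theorems in Picard number one}\label{S:vanishing}

In this section $\Pic(S)=\mathbb Z[L]$ with $L$ ample of genus $g$, and $H=mL$ with $m\ge1$. We fix an ideal sheaf $I\subset\cO_S$ of finite colength $n$ and assume
\begin{equation}\label{E:range}
g\ge\max\{147,17n\}.
\end{equation}
Let $\wt\cG\subset\Omega_S\otimes H^2$ be the subsheaf generated by the Wronskians of local sections of $I\otimes H$.

\begin{prop}\label{vanishing}
Under these assumptions:
\begin{itemize}
\item[(a)] $H^1(I\otimes H)=0$;
\item[(b)] $H^1(I^k\otimes\Omega_S\otimes H^k)=0$ for $k=1,2$;
\item[(c)] the Wronskian map $\bigwedge^2H^0(I\otimes H)\to H^0(\wt\cG)$ is surjective.
\end{itemize}
\end{prop}

The positivity we need comes from Hilbert schemes; the use of $S^{[2]}$ for Gaussian maps on K3 surfaces appears in Rios Ortiz \cite{RO}. On $S^{[k+1]}$ we write $L$ for the class induced by $L$, and $\xi=-\det\cO_S^{[k+1]}$ for half the exceptional divisor.

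\begin{lem}\label{nef}
Let $k\ge1$ and $\mu\ge0$. If $L^2\ge2k\mu^2+(k+4)/2$, then $L-\mu\xi$ is nef on $S^{[k+1]}$.
\end{lem}

\begin{proof}
Put $\epsilon=(k+4)/2$. By \cite{BaM}, Theorem 12.2 and Proposition 12.6, the Mori cone is the closure of a cone spanned by integral classes $\gamma$ with Beauville--Bogomolov square $\gamma^2\ge-\epsilon$. For such a class write $L\cdot\gamma=aL^2$ and $\xi\cdot\gamma=b$, where $a\ge0$ is an integer. Then $\gamma^2=a^2L^2-b^2/2k$. If $a=0$, then $b\le0$, since $-\xi$ is ample relative to the symmetric product. If $a\ge1$, then
$$
\mu^2b^2\le2k\mu^2(a^2L^2+\epsilon)\le a^2(L^2-\epsilon)(L^2+\epsilon)\le(aL^2)^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
For an ideal $\mathfrak a$ on a nonsingular projective variety $Y$, let $E_{\mathfrak a}$ be the divisor it defines on a log resolution, and let $\cJ(\mathfrak a)$ be its multiplier ideal. We omit pullbacks. We use the following facts from \cite{La}, Chapter 9.
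\begin{itemize}
\item Nadel vanishing: if $M-E_{\mathfrak a}$ is nef and big, then $H^1(\omega_Y\otimes M\otimes\cJ(\mathfrak a))=0$.
\item Skoda's theorem: on a surface, $\cJ(\mathfrak a^k\mathfrak b)=\mathfrak a^{k-1}\cJ(\mathfrak a\mathfrak b)$ for $k\ge2$.
\item Multiplier ideals commute with smooth pullbacks and exterior products.
\end{itemize}
Note also that the vanishing of $H^1$ passes from a sheaf to any larger sheaf in which it has finite colength.

By \eqref{E:range}, Lemma \ref{nef} applies with $k=1$ and some rational $\mu>12$, which we fix. Pulling back from $S^{[2]}$ to the blow-up of $S\times S$ along the diagonal $\Delta$, we see that $L\boxtimes L-\mu E_{I_\Delta}$ is nef. Restrict this class to the strict transform of $\{y\}\times S$, for $y\in S$, and to the exceptional divisor $\bP(\Omega_S)$, with tautological class $\zeta$. We find that $L-\mu E_{\fm_y}$ and $2L+\mu\zeta$ are nef.

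We claim that $L-4E_I$ is nef too. We may assume $n\ge1$. On a log resolution $S'$ of $I$, the surjection from the pullback of $I$ to $\cO(-E_I)$ defines a flat family of subideals of colength one in $I$. This gives a morphism $S'\to S^{[n+1]}$. The tautological bundle pulls back to an extension of a trivial bundle by $\cO(-E_I)$, so $\xi$ pulls back to $E_I$, while $L$ pulls back to $L$. By \eqref{E:range} we have $L^2\ge32n+(n+4)/2$, and Lemma \ref{nef} gives the claim.

Put $J=\cJ(I^2)$. By Skoda's theorem $J\subset I$.

\medskip
(a) The class
$$
H-2E_I-3E_{\fm_y}=\tfrac12(L-4E_I)+\tfrac3\mu(L-\mu E_{\fm_y})+\bigl(m-\tfrac12-\tfrac3\mu\bigr)L
$$
is nef and big, and $\cJ(I^2\fm_y^3)\subset\fm_y^2J$. We obtain more than (a), namely
\begin{equation}\label{E:points}
H^1(I'\otimes H)=0\quad\text{for every $y\in S$ and every ideal }I'\supset\fm_y^2J .
\end{equation}

\medskip
(b) The canonical class of $\bP(\Omega_S)$ is $-2\zeta$. We have
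$$
3\zeta+kH-2kE_I=\tfrac k2(L-4E_I)+\Bigl[\tfrac3\mu(2L+\mu\zeta)+\bigl(km-\tfrac k2-\tfrac6\mu\bigr)L\Bigr].
$$
The class in square brackets is ample on $\bP(\Omega_S)$, because $2L+\mu\zeta$ is nef and relatively ample and $\mu>12$. Nadel vanishing gives $H^1(\cJ(I^{2k})\otimes\Omega_S\otimes H^k)=0$. Since $\cJ(I^{2k})\subset I^k$, this proves (b).

\medskip
(c) For ideals $I',I''$ lying between $J$ and $I$, define a sheaf on $S\times S$ by
$$
\cF(I',I'')=\bigl((I'\boxtimes I'')\cap I_\Delta^2\bigr)\otimes(H\boxtimes H).
$$
Let $\mathfrak a=(I^2\boxtimes I^2)\cdot I_\Delta^3$. As in (a), the class $H\boxtimes H-E_{\mathfrak a}$ is nef and big, because $\frac12+\frac3\mu<m$. The ideal $\cJ(\mathfrak a)$ is contained in $(J\boxtimes J)\cap I_\Delta^2$. Equality holds away from the finitely many points $(y,y)$ with $y$ in the support of $\cO_S/I$. Hence $H^1(\cF(J,J))=0$.

Now enlarge one ideal at a time. Suppose that $I'\subset I'_+$ has quotient $\bC_y$. Then $\cF(I'_+,I'')/\cF(I',I'')$ is a subsheaf of $I''\otimes H$ on $\{y\}\times S$. It contains $\fm_y^2I''\otimes H$, the image of $I_\Delta^2\cdot(I'_+\boxtimes I'')\otimes(H\boxtimes H)$. So its $H^1$ vanishes by \eqref{E:points}. The same holds with the factors exchanged, and by induction $H^1(\cF(I,I))=0$.

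The map $I_\Delta\to I_\Delta/I_\Delta^2=\Omega_S$ kills symmetric tensors and sends $a\wedge b$ to $W(a,b)$. It therefore induces an exact sequence
$$
0\to\cF(I,I)\to\bigl((I\boxtimes I)\cap I_\Delta\bigr)\otimes(H\boxtimes H)\to\wt\cG\to0 .
$$
So every section of $\wt\cG$ is the image of a tensor in $H^0(I\otimes H)^{\otimes2}$, and hence of its antisymmetric part.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{corank}}\label{S:proofs}

Throughout this section $A=\omega_C(-D)$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) By adjunction, the normal bundle of $C$ in $\wt S$ is $\omega_C(-R)$. Blow up the points of $D-R$ one after the other, on the successive strict transforms of $C$. We obtain a regular surface in which $C$ has normal bundle $A$. Since $h^1(A)=h^0(\cO_C(D))>0$, Theorem \ref{regular} applies.

\medskip
(ii) Suppose that $\Phi_A$ is surjective. Its target is nonzero, so
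$$
h-\deg D=h^0(A)\ge2 .
$$
In particular $h\ge2$ and $\deg\omega_C(-2D)\ge2$. Consider the family $\mathcal C\to B$ of \S\ref{S:tangent}, with $f=f_{b_0}$. The double point schemes $Z_b$ are finite, and are cut out locally by two equations in the relative symmetric square. So they form a finite flat family over $B$.

Write $D=P_1+\dots+P_\delta+D'$, where $\sum P_i$ is a half-conductor and $D'\ge0$. As $b$ tends to $b_0$ in the Euclidean topology, the cycle of $Z_b$ tends to that of $Z$. We can therefore choose half-conductors of $f_b$ tending to $\sum P_i$, and effective divisors on $C_b$ tending to $D'$. Their sums $D_b$ cover $Z_b$ and tend to $D$.

For $b$ near $b_0$ we have $h^0(\cO_{C_b}(D_b))=1$. The source and target of $\Phi_{\omega_{C_b}(-D_b)}$ then have constant dimension, so this map is still surjective. Take such a $b$ general in $B$. Then $f_b$ is unramified, and by Corollary \ref{subsheaf} the bundle $f_b^*T_S$ contains $\omega_{C_b}(-2D_b)$. This contradicts Proposition \ref{GM}.
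\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
Let $H=\cO_S(\Gamma)$ and let $F\in H^0(H)$ be an equation of $\Gamma$. Let $I\otimes H\subset H$ be the preimage of $f_*A\subset\omega_\Gamma=H|_\Gamma$. The ideal $I$ has colength $\delta+\deg D$, so Proposition \ref{vanishing} applies. From the sequence
$$
0\to\cO_S\xrightarrow{\ F\ }I\otimes H\to f_*A\to0
$$
and part (a), we see that $H^0(I\otimes H)\to H^0(A)$ is onto and that $h^1(A)=1$.

The identity $W(a,zb)-W(za,b)=2ab\,dz$ shows that $\wt\cG$ contains $I^2\otimes\Omega_S\otimes H^2$. Hence $H^1(\wt\cG)=0$ by (b). Let $\cK$ be the kernel of the composition of surjections
$$
\wt\cG\to\cG_D\to f_*(\omega_CA^2).
$$
By (c), the image of $\Phi_A$ is the image of $H^0(\wt\cG)$. Therefore
$$
\coker(\Phi_A)=H^1(\cK).
$$

Let $\cK_0\subset\cK$ be the kernel of $\wt\cG\to\Omega_S\otimes H^2|_\Gamma$. Dividing by $F$, we have
$$
I\otimes\Omega_S\otimes H\subset\cK_0\subset\Omega_S\otimes H .
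$$
So $H^1(\cK_0)=0$ by (b), and $H^2(\cK_0)=H^0(T_S\otimes H^{-1})^\vee=0$. The quotient $\cK/\cK_0$ has the form $\cQ\cdot dF$, where $\cQ$ is a coherent sheaf of rational sections of $\omega_\Gamma$. It satisfies $\cQ\supset f_*A$, because $W(a,F)=a\,dF$ along $\Gamma$. By Serre duality,
$$
\coker(\Phi_A)^\vee=H^1(\cQ)^\vee=\Hom(\cQ,\omega_\Gamma)\subset\Hom(f_*A,\omega_\Gamma)=H^1(A)^\vee .
$$
The last space is one-dimensional, spanned by the inclusion. Thus the corank is one if $\cQ\subset\omega_\Gamma$, and zero otherwise.

Finally, the torsion of $\cG_D$ is the image of $\cK$, namely $(\cQ+\omega_\Gamma)/\omega_\Gamma$. By Proposition \ref{torsion} it vanishes exactly when $D$ covers $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unmarked}]
We first show that, if $h\ge2$, every effective $D$ with $\deg D<w(C)$ satisfies
\begin{equation}\label{E:small}
h^0(\cO_C(D))=1,\qquad H^0(\omega_C^3(-2D))\ne0 .
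\end{equation}
In genus two $w(C)=0$, so let $h\ge3$. If $h^0(\cO_C(D))=1$, then $\deg D\le h$. So $\omega_C^3(-2D)$ has degree at least $4h-6\ge2h$ and is globally generated. If moreover $\Phi_{\omega_C(-D)}$ is surjective, then $\omega_C(-D)$ has no base points, and so $h^0(\cO_C(D+P))=1$ for all $P$. Induction on the degree gives \eqref{E:small}.

\medskip
(i) If $\delta<w(C)$, a half-conductor satisfies \eqref{E:small} and has surjective Gaussian map. This contradicts Theorem \ref{main}(ii).

\medskip
(ii) A divisor $D$ of degree less than $\delta$ misses the fibre over some node, so it does not cover $Z$. Since $\delta+\deg D\le2\delta-1$, Theorem \ref{corank} shows that $\Phi_{\omega_C(-D)}$ is surjective.

\medskip
(iii) A very general polarized K3 surface $(S,L)$ of genus $h+k+1$ contains an integral curve in $|L|$ with exactly $k+1$ nodes: smooth some of the nodes of a nodal rational curve \cite{Ch}. By (ii), its normalization has genus $h$ and $w=k+1$. The conditions that $h^0(\cO_C(D))=1$ and that $\Phi_{\omega_C(-D)}$ be surjective together define an open set of pairs $(C,D)$. Relative symmetric products are proper. By \eqref{E:small}, the condition $w(C)>k$ is therefore open in families of curves.
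\end{proof}

\begin{rem}\rm
(i) Theorem \ref{corank} suggests that Theorem \ref{main} may hold for every divisor $D$ covering $Z$, on every K3 surface. We have not proved this. For nodal curves, the case left open is $h^0(\cO_C(D))>1$ with $D\not\ge T$. There the deformation used in the proof need not preserve $h^0(A)$.

\medskip
(ii) We have not tried to optimize the constants in Theorem \ref{corank}. For $\Gamma\in|L|$, however, no bound growing less than linearly in $\delta+\deg D$ can suffice, since $\chi(A)=g-1-\delta-\deg D$.
\end{rem}

\end{document}
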